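\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\hb}{H^\infty(\D^2)}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Interpolating Sequences on the Bidisk by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A sequence $\{\la_i\}_{i=1}^\infty$ in the polydisk $\D^d$ is {\it interpolating} if the map $f\mapsto\{f(\la_i)\}$ takes $H^\infty(\D^d)$ onto $l^\infty$. It is {\it strongly separated} if there are uniformly bounded functions $\chi_i\in H^\infty(\D^d)$ with $\chi_i(\la_j)=\delta_{ij}$. In one variable, L.~Carleson proved that these properties coincide \cite{car}.

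\begin{theorem} {\bf [Carleson]}
A sequence in $\D$ is interpolating if and only if it is strongly separated.
\end{theorem}

B.~Berndtsson, S.-Y.~Chang and K.-C.~Lin \cite{bcl} carried Carleson's criteria over to the polydisk, where they found one to be only sufficient and another only necessary. A characterization for $d=2$ was given by J.~Agler and J.~McCarthy \cite{am}. The aim of this note is to give a short proof of their theorem.

Write $\la=(\la^1,\la^2)$ for a point of $\D^2$. A {\it kernel} is a function $k:\D^2\times\D^2\to\C$ whose matrix on each finite set of points is positive definite. As in \cite{am}, no regularity is assumed. The kernel is {\it admissible} if $(1-\overline{\la^r}z^r)\,k(\la,z)$ is positive semi-definite for $r=1,2$. Its {\it normalized Grammian} on $\{\la_i\}$ is
$$
G^k_{ij}=\frac{k(\la_i,\la_j)}{\sqrt{k(\la_i,\la_i)\,k(\la_j,\la_j)}} .
$$
Inequalities between infinite matrices are understood to hold on every finite corner. We also put
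$$
P^r_{ij}=1-\overline{\la_i^r}\la_j^r,\qquad r=1,2 .
$$

\begin{theorem} {\bf [Agler and McCarthy]}
\label{main}
For a sequence $\{\la_i\}_{i=1}^\infty$ in $\D^2$, consider the conditions
\begin{itemize}
\item[(a)] there is a constant $M$ such that $G^k\le MI$ for every admissible $k$;
\item[(b)] there is a constant $N$ such that $NG^k\ge I$ for every admissible $k$.
\end{itemize}
Then the following four statements are equivalent.
\begin{itemize}
\item[(i)] The sequence is interpolating for $\hb$.
\item[(ii)] Both (a) and (b) hold.
\item[(iii)] The sequence is strongly separated, and (a) holds.
\item[(iv)] Condition (b) holds.
\end{itemize}
Furthermore, (a) is equivalent to (a$'$), and (b) to (b$'$), where:
\begin{itemize}
\item[(a$'$)] $M\delta_{ij}-1=\Gamma_{ij}P^1_{ij}+\Delta_{ij}P^2_{ij}$ for some constant $M$ and some infinite matrices $\Gamma,\Delta\ge0$;
\item[(b$'$)] $N-\delta_{ij}=\Gamma'_{ij}P^1_{ij}+\Delta'_{ij}P^2_{ij}$ for some constant $N$ and some infinite matrices $\Gamma',\Delta'\ge0$.
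\end{itemize}
\end{theorem}

The proof in \cite{am} rests on two substantial theorems of Agler. His Pick theorem for the bidisk (see \cite{am99}) gives $(ii)\Rightarrow(i)$. His realization theorem \cite{ag} turns $(a')$ and $(b')$ into $l^2$-valued holomorphic functions, and these give $(iii)\Leftrightarrow(iv)$. The extensions by M.~Raghupathi and B.~Wick \cite{rw}, T.~Bhattacharyya and H.~Sau \cite{bs}, and A.~Biswas and V.~Chandel \cite{bc} follow the same plan, with more general Pick and realization theorems.

We use no Pick theorem, no realization formula and no vector-valued functions, and we prove the equivalence of $(i)$--$(iv)$ without $(a')$ or $(b')$. Two observations make this possible. A measure that obstructs interpolation defines an admissible seminorm on $\C^n$, to which $(b)$ applies directly; this gives $(iv)\Rightarrow(i)$. The dual of an admissible norm is admissible; this gives $(iii)\Rightarrow(iv)$. Beyond textbook facts, we quote only And\^o's inequality. It is used in \cite{am} as well, and it plays no part in our construction of the interpolating function.

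Several ingredients are borrowed. Passing from an annihilating measure to a Hilbert space in order to study interpolation goes back at least to E.~Amar \cite{amar}; see also B.~Cole, K.~Lewis and J.~Wermer \cite{clw}. Our use of squares is a dual form of the formula $f=\sum w_i\phi_i^2$, familiar from the Varopoulos--Bernard theorem \cite[Chapter VII]{gar} and used in \cite{rw}. Deducing a lower bound for a system of vectors from an upper bound for its biorthogonal system is classical. The averaging in $(i)\Rightarrow(ii)$ and the separation argument for $(a')$ and $(b')$ are those of \cite{am}, the latter somewhat shortened.

Theorem~\ref{main} is proved in Sections~\ref{sec:equiv} and \ref{sec:cone}. We take the points $\la_i$ to be distinct. Repeated points, and the variant in which kernels must be holomorphic, are dealt with in the closing remarks.

\section{Background on admissible norms}

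Multiply vectors in $\C^n$ coordinatewise. Let $e_1,\dots,e_n$ be the standard basis, and let $\one=(1,\dots,1)$. For a function $f$ on $\D^2$ put
$$
Rf=(f(\la_1),\dots,f(\la_n)),
$$
and let $D_r$ be the diagonal matrix with entries $\la_1^r,\dots,\la_n^r$.

\medskip
{\bf Definition:} A seminorm on $\C^n$ is {\it admissible} if $\|x\|^2=\sum_{i,j}\bar x_ix_jK_{ij}$ for some matrix $K\ge0$, and $\|D_rx\|\le\|x\|$ for all $x$ and $r=1,2$.
\medskip

The last requirement says exactly that the matrices $[P^r_{ij}K_{ij}]$ are positive semi-definite.

\begin{lemma}
\label{dict}
Condition (a) holds with constant $M$ if and only if, for every $n$ and every admissible norm on $\C^n$,
\begin{equation}
\|x\|^2\le M\sum_i|x_i|^2\|e_i\|^2\qquad(x\in\C^n).
\tag{A}
\end{equation}
In the same way, (b) with constant $N$ is equivalent to
\begin{equation}
\sum_i|x_i|^2\|e_i\|^2\le N\|x\|^2\qquad(x\in\C^n).
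\tag{B}
\end{equation}
Either inequality, if true for all admissible norms, is true for all admissible seminorms.
\end{lemma}

\bp
An admissible kernel $k$ gives an admissible norm with $K_{ij}=k(\la_i,\la_j)$. In the variables $x_i\|e_i\|$, the inequalities (A) and (B) for this norm are the inequalities $G^k\le MI$ and $NG^k\ge I$ on the $n$-by-$n$ corner.

Every admissible norm arises in this way. Given its matrix $K$, set $k(\la_i,\la_j)=K_{ij}$ for $i,j\le n$, and $k(\la,z)=\delta_{\la z}$ for all other pairs. This is an admissible kernel, being the direct sum of $K$ and an identity matrix.

Finally, an admissible seminorm with matrix $K$ is the limit of the admissible norms with matrices $K+\varepsilon I$.
\ep

And\^o's inequality \cite{ando} states that $\|p(T_1,T_2)\|\le\|p\|_\infty$ for commuting Hilbert space contractions $T_1,T_2$ and every polynomial $p$. Here $\|\cdot\|_\infty$ is the supremum norm on $\D^2$. Applied to $D_1,D_2$, it shows that every admissible norm satisfies
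\begin{equation}
\label{mult}
\|(Rf)\,x\|\le\|f\|_\infty\|x\|\qquad(x\in\C^n)
\end{equation}
when $f$ is a polynomial. The same follows for all $f\in\hb$: approximate $f(tz)$ uniformly by its Taylor polynomials, and let $t\nearrow1$.

\section{Proof that $(i)$--$(iv)$ are equivalent}
\label{sec:equiv}

Since $(ii)\Rightarrow(iv)$ is trivial, the following three steps suffice.

\medskip
\noindent{\sc Proof that $(i)$ implies $(ii)$ and $(iii)$: }
By the open mapping theorem, there is a constant $C$ such that each sequence in the unit ball of $l^\infty$ is interpolated by a function of norm at most $C$. In particular, $\{\la_i\}$ is strongly separated.

Fix an admissible norm on $\C^n$. For $s\in\{-1,1\}^n$, inequality (\ref{mult}) gives $\|sx\|\le C\|x\|$. As $s^2=\one$, it also gives $\|x\|\le C\|sx\|$. The average of $\|sx\|^2$ over all $s$ is $\sum|x_i|^2\|e_i\|^2$, so (A) and (B) hold with $M=N=C^2$.
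\ep

\noindent{\sc Proof that $(iii)$ implies $(iv)$: }
Fix an admissible norm on $\C^n$, with matrix $K$, and form the dual norm
$$
\|y\|_*=\sup\Big\{\Big|\sum x_iy_i\Big|:\|x\|\le1\Big\}.
$$
It is a Hilbert space norm, with matrix $(K^t)^{-1}$. It is admissible, because $\sum x_i(D_ry)_i=\sum(D_rx)_iy_i$. Hence it satisfies (A).

Let $\chi_i(\la_j)=\delta_{ij}$ and $\|\chi_i\|_\infty\le C$. Taking $f=\chi_i$ in (\ref{mult}) gives $|x_i|\,\|e_i\|\le C\|x\|$ for all $x$, that is, $\|e_i\|\,\|e_i\|_*\le C$. Now, given $x$, put $y_i=\bar x_i\|e_i\|^2$ and $S=\sum|x_i|^2\|e_i\|^2=\sum x_iy_i$. Then
$$
S^2\le\|x\|^2\|y\|_*^2
\le M\|x\|^2\sum_i|x_i|^2\|e_i\|^4\|e_i\|_*^2
\le MC^2\|x\|^2S .
$$
So (B) holds with $N=MC^2$.
\ep

\noindent{\sc Proof that $(iv)$ implies $(i)$: }
Let $|w_i|\le1$ for all $i$, and fix $n$. Throughout, $p$ denotes a polynomial. Since $R$ maps the polynomials onto $\C^n$, we may define
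$$
m=\inf\{\|p\|_\infty: Rp=(w_1,\dots,w_n)\}.
$$
We claim that $m\le N$.

The number $m$ is the distance in $C(\overline\D{}^2)$ from any one interpolating polynomial to the subspace $Z=\{p:Rp=0\}$. By the Hahn--Banach and Riesz theorems, there is a complex measure $\nu$ on $\overline\D{}^2$, of total variation at most $1$, that annihilates $Z$ and gives that polynomial the integral $m$. Thus there are numbers $c_i$ with
$$
\int p\,d\nu=\sum_{i=1}^nc_i\,p(\la_i)\quad\mbox{for all }p,
\qquad\qquad m=\sum_{i=1}^nc_iw_i .
$$
Define a seminorm on $\C^n$ by
$$
\|x\|^2=\inf\Big\{\int|p|^2\,d|\nu|: Rp=x\Big\}.
$$
If $Rp=x$, then $\|x\|$ is the length of the projection of $p$ onto $Z^\perp$ in $L^2(|\nu|)$. This projection depends linearly on $x$, so the seminorm is given by a matrix $K\ge0$. It is admissible, because $R(z^rp)=D_rRp$ and $|z^r|\le1$. Taking $p=1$ shows that $\|\one\|\le1$.

If $Rp=e_i$, then also $R(p^2)=e_i$, and so
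$$
|c_i|=\Big|\int p^2\,d\nu\Big|\le\int|p|^2\,d|\nu| .
$$
Hence $|c_i|\le\|e_i\|^2$. Applying (B) with $x=\one$, we obtain
$$
m\le\sum_i|c_i|\le\sum_i\|e_i\|^2\le N\|\one\|^2\le N,
$$
as claimed.

For each $n$ we can therefore choose a polynomial $p_n$ with $\|p_n\|_\infty\le N+1/n$ and $p_n(\la_i)=w_i$ for $i\le n$. By Montel's theorem, a subsequence converges to a function $f\in\hb$ with $\|f\|_\infty\le N$ and $f(\la_i)=w_i$ for all $i$.
\ep

\section{Proofs of $(a)\Leftrightarrow(a')$ and $(b)\Leftrightarrow(b')$}
\label{sec:cone}

Let $\mathcal W$ be the convex cone of infinite matrices $[\Gamma_{ij}P^1_{ij}+\Delta_{ij}P^2_{ij}]$ with $\Gamma,\Delta\ge0$.

\begin{lemma}
\label{cone}
An infinite self-adjoint matrix $H$ lies in $\mathcal W$ if and only if
\begin{equation}
\label{pair}
\sum_{i,j=1}^nH_{ij}K_{ij}\ge0
\end{equation}
for every $n$ and every matrix $K$ of an admissible seminorm on $\C^n$.
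\end{lemma}

\bp
If $H\in\mathcal W$, then $[H_{ij}K_{ij}]\ge0$ by the Schur product theorem, and (\ref{pair}) follows.

For the converse, give the real vector space of self-adjoint infinite matrices the topology of entrywise convergence, which is metrizable and locally convex. The cone $\mathcal W$ is closed. Indeed, along a convergent sequence in $\mathcal W$, the numbers $\Gamma_{ii}P^1_{ii}+\Delta_{ii}P^2_{ii}$ are bounded for each $i$, and $P^r_{ii}>0$. So each diagonal entry of $\Gamma$ and $\Delta$ stays bounded, and by positivity so does every other entry. A diagonal argument gives a subsequence along which $\Gamma$ and $\Delta$ converge.

Hence, if $H\notin\mathcal W$, some continuous linear functional is non-negative on $\mathcal W$ and negative at $H$. It involves only finitely many entries, so it has the form $T\mapsto\sum_{i,j\le n}T_{ij}K_{ij}$ with $K$ self-adjoint. Put $Q(x)=\sum\bar x_ix_jK_{ij}$. Evaluating the functional at $[\bar x_ix_jP^r_{ij}]\in\mathcal W$, with $x\in\C^n$ extended by zeros, gives $Q(x)\ge Q(D_rx)$ for $r=1,2$. Iterating, $Q(x)\ge\lim_{l\to\infty}Q(D_1^lx)=0$. So $K$ is the matrix of an admissible seminorm, and (\ref{pair}) fails for it.
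\ep

For $H_{ij}=M\delta_{ij}-1$ and for $H_{ij}=N-\delta_{ij}$, inequality (\ref{pair}) reads, respectively,
$$
\|\one\|^2\le M\sum_i\|e_i\|^2
\qquad\mbox{and}\qquad
\sum_i\|e_i\|^2\le N\|\one\|^2 .
$$
Thus $(a')$ and $(b')$ say that (A) and (B) hold at $x=\one$ for all admissible seminorms. But if $\|\cdot\|$ is admissible, then so is $y\mapsto\|xy\|$ for each fixed $x$, and the inequality at $\one$ for the new seminorm is the inequality at $x$ for the old one. By Lemma~\ref{dict}, we get $(a)\Leftrightarrow(a')$ and $(b)\Leftrightarrow(b')$, with the same constants. This completes the proof of Theorem~\ref{main}.
\ep

\noindent{\bf Remark 1:}
The theorem remains true if $k(\la,z)$ is required to be holomorphic in $z$. Only Lemma~\ref{dict} is affected, and it is enough that every admissible norm be a limit of norms coming from such kernels. Given $\|\cdot\|$, renorm $H^2(\D^2)$ by
$$
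\big(\|Rf\|_*^2+\varepsilon\|f\|_{H^2}^2\big)^{1/2}.
$$
The coordinate functions are still contractive multipliers, so the new reproducing kernel is admissible and holomorphic. The norm it gives to $x\in\C^n$ is the norm of the functional $f\mapsto\sum x_if(\la_i)$, and this tends to $\|x\|_{**}=\|x\|$ as $\varepsilon\to0$.

\medskip
\noindent{\bf Remark 2:}
Suppose that some point is repeated. The proofs of $(a')\Rightarrow(a)$ and $(b')\Rightarrow(b)$ did not use distinctness. Since $(i)$--$(iv)$ and $(b)$ plainly fail, so does $(b')$, and only $(a)\Rightarrow(a')$ needs comment. Under $(a)$, no point occurs more than $M$ times, so $E_{ij}=\delta_{\la_i\la_j}$ satisfies $E\le MI$. The result for the distinct points, which may be finite in number, gives $[ME_{ij}-1]\in\mathcal W$. Also, $\mathcal W$ contains every $T\ge0$: take $\Gamma_{ij}=T_{ij}/P^1_{ij}$ and $\Delta=0$. Adding $M(MI-E)$ gives $(a')$ with constant $M^2$.

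\end{document}
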